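\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\tA}{\widetilde{\AA}}
\newcommand{\rot}{\mathrm{Rot}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\title{The arc translation theorem in the closed annulus:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be a homeomorphism of the closed annulus, isotopic to the identity,
whose rotation set lies in a Farey interval $]\frac pq,\frac{p'}{q'}[$.
B\'eguin, Crovisier, Le Roux and Patou proved that some simple arc crossing
the annulus is disjoint from its first $q+q'-1$ iterates, and that these arcs
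are ordered as for a rigid rotation. We give a short, self-contained proof:
the arc is found in a level set of a Birkhoff average of the angular
coordinate, made piecewise affine. The same argument gives the analogous
theorem of Kwapisz on the two-torus.
\end{abstract}

\section{Introduction}

Since Poincar\'e (\cite{Poi}), an orientation-preserving homeomorphism of the
circle $\SS^1=\RR/\ZZ$ has been studied by comparison with a rigid rotation.
Let $f:\RR\to\RR$ be a lift of such a homeomorphism, with irrational rotation
number $\alpha$. Here are two classical forms of the comparison.

\smallskip
\noindent$\bullet$ The points of an orbit are arranged on the circle like the
multiples of $\alpha$.

\smallskip
\noindent$\bullet$ The average $u_N=\frac1N(\mathrm{Id}+f+\dots+f^{N-1})$ is a
new coordinate in which $f$ is almost a translation, because
$u_N\circ f-u_N=\frac1N(f^N-\mathrm{Id})$ tends uniformly to $\alpha$. This
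device is familiar from the work of M.\,Herman (\cite{Her}).

\bigskip

In the closed annulus $\AA=\SS^1\times[0,1]$, the rotation number gives way to
a \emph{rotation set} (see section~\ref{ss.rotation}). A homeomorphism isotopic
to the identity is an \emph{irrational pseudo-rotation of angle $\alpha$} when
this set consists of one irrational number $\alpha$. F.\,B\'eguin,
S.\,Crovisier, F.\,Le Roux and A.\,Patou extended the first property above to
these maps. Points are replaced by \emph{essential simple arcs}, that is, simple
arcs which cross the annulus from one boundary circle to the other.

\begin{theo}[\cite{BCLP}]\label{th.pseudo}
Let $h$ be an irrational pseudo-rotation of $\AA$ of angle $\alpha$, and let
$n\geq1$. There is an essential simple arc $\gamma$ such that
$\gamma,h(\gamma),\dots,h^n(\gamma)$ are pairwise disjoint and cyclically
ordered like the points $0,\alpha,\dots,n\alpha$ of $\SS^1$.
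\end{theo}

This is a consequence of their main result, the \emph{arc translation theorem},
which only asks the rotation set to lie in a Farey interval
(theorem~\ref{th.main} below). The purpose of this note is to give a simpler
proof of that result, cyclic order included.

\bigskip

The first theorem of this kind is due to J.\,Kwapisz (\cite{Kwa}), for
diffeomorphisms of the torus; his curve comes from intersecting two
cross-sections of the suspension flow. The paper \cite{BCLP} contains two proofs
which stay in dimension two. One builds a common attractor for a family of
commuting maps, by induction on the family. It uses a join operation on arcs,
based on a theorem of Ker\'ekj\'art\'o, and a perturbation lemma, based on the
Schoenflies theorem. The other bounds the pseudo-orbits of two commuting maps,
gets an arc from a brick decomposition, and controls its iterates by an induction
along the Farey approximations. Later, A.\,Kocsard and A.\,Koropecki
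(\cite{KocKor}) and J.\,Wang (\cite{Wan}) used the join operation in a way that
needs no separate perturbation lemma. Wang's argument, which extends the theorem
of \cite{BCL} in the open annulus, keeps the induction on commuting maps and
relies on the arithmetical part of \cite{BCLP}.

\bigskip

Our proof starts instead from the second property of circle homeomorphisms. In
dimension two, the average of the iterates of a lift has no reason to be
injective, so it does not provide a conjugacy. But its first coordinate $u$ is
still a function whose increments along orbits are close to the rotation set.
Hence no point can return quickly to its own level of $u$ modulo $1$, and any arc
contained in a level set is disjoint from its first iterates. Once $u$ has been
made piecewise affine, such an arc is found by following a level line from one
triangle to the next. On the boundary, $u$ is a true coordinate, and this gives
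the cyclic order. The proof uses no theorem of plane topology, not even the
Jordan curve theorem, and its arithmetic reduces to one identity.

The ingredients are classical. Besides Herman's average, the use of level sets of
a circle-valued function that increases along orbits goes back to the theory of
cross-sections of S.\,Schwartzman and D.\,Fried (\cite{Sch,Fri}); in this respect
the proof is a relative of that of Kwapisz. The walk through the triangles is the
one used for Sperner's lemma and for the game of Hex (\cite{Coh,Gal}). What is
new, as far as we know, is the observation that these devices alone give the
whole arc translation theorem. They also apply to the torus (see
appendix~\ref{app.torus}).

\section{Definitions and statement of the main theorem}

\subsection{Notations}

The universal covering of $\AA$ is the band $\tA=\RR\times[0,1]$. We write
$\pi:\tA\to\AA$ for the covering map, and we set $T(\theta,t)=(\theta+1,t)$ and
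$p_1(\theta,t)=\theta$. The \emph{lower boundary} is $\RR\times\{0\}$ in $\tA$,
and $\SS^1\times\{0\}$ in $\AA$.

Throughout, $h$ is a homeomorphism of $\AA$ isotopic to the identity, and $\wt h$
is a lift of $h$ to $\tA$. Thus $\wt h$ commutes with $T$ and restricts to an
increasing homeomorphism of the lower boundary.

\subsection{The rotation set}\label{ss.rotation}

For $n\geq1$, let $D_n$ be the set of values of the function
$\frac1n(p_1\circ\wt h^n-p_1)$. This function is continuous and $T$-invariant, so
$D_n$ is compact. As in \cite{MisZie,BCLP}, the \emph{rotation set} $\rot(\wt h)$
is the set of limits of convergent sequences $(v_k)$ with $v_k\in D_{n_k}$ and
$n_k\to+\infty$.

\subsection{Arcs and their cyclic order}

A simple arc in $\AA$ or in $\tA$ is \emph{essential} if it has one endpoint on
each boundary component and no other point on the boundary. The \emph{cyclic
order} of pairwise disjoint essential simple arcs in $\AA$ is that of their
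endpoints on the lower boundary.

\subsection{Farey intervals}

An interval $I=\,]\frac pq,\frac{p'}{q'}[$, where $p,p',q,q'$ are integers and
$q,q'\geq1$, is a \emph{Farey interval} if $p'q-pq'=1$. The main theorem depends
on a single property of these intervals, checked in appendix~\ref{app.farey}:
\begin{equation}\label{e.farey}
\text{for } 1\leq k\leq q+q'-1,\ \text{ the interval } kI=\{kv\mid v\in I\}
\text{ contains no integer.}
\end{equation}

\subsection{Statement of the theorem}

\begin{theo}[arc translation theorem, \cite{BCLP}]\label{th.main}
Suppose that $\rot(\wt h)$ is contained in a Farey interval
$I=\,]\frac pq,\frac{p'}{q'}[$. Then $\AA$ contains an essential simple arc
$\gamma$ whose iterates $h^k(\gamma)$, $0\leq k\leq q+q'-1$, are pairwise
disjoint. Moreover, for every $\alpha\in I$, these iterates are cyclically
ordered like the points $k\alpha$, $0\leq k\leq q+q'-1$, of $\SS^1$.
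\end{theo}

Theorem~\ref{th.pseudo} follows, since every irrational number lies in a Farey
interval with $q+q'>n$ (appendix~\ref{app.farey}).

\section{Proof of the main theorem}

We first construct a function adapted to $\wt h$, and then read the theorem on
one of its level sets.

\subsection{Angle functions}

Given an integer $m\geq1$, cut $\tA$ into squares of side $1/m$ with vertices in
$(\frac1m\ZZ)^2$, and cut each square along its diagonal of slope $1$. This is a
$T$-invariant triangulation of the band. We call $u:\tA\to\RR$ an \emph{angle
function} if
\begin{itemize}
\item[(i)] $u\circ T=u+1$;
\item[(ii)] $u$ is strictly increasing along the lower boundary;
\item[(iii)] for some $m$, the function $u$ is affine on each closed triangle.
\end{itemize}
Such a function maps the lower boundary of $\tA$ homeomorphically onto $\RR$, and
induces an orientation-preserving homeomorphism from the lower boundary of $\AA$
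to $\SS^1$. The next lemma involves no dynamics; it is proved in
section~\ref{ss.level}.

\begin{lemma}\label{l.level}
Every angle function is constant on some essential simple arc of $\tA$.
\end{lemma}

\subsection{Averaging along orbits}

\begin{prop}\label{p.average}
Let $I$ be an open interval containing $\rot(\wt h)$. There is an angle function
$u$ such that $u(\wt h(x))-u(x)\in I$ for every $x\in\tA$.
\end{prop}

\begin{proof}
We have $D_N\subset I$ for some $N$. Otherwise we could pick
$v_n\in D_n\setminus I$ for each $n$; this sequence is bounded by
$\max|p_1\circ\wt h-p_1|$, and it would have a limit point in
$\rot(\wt h)\setminus I$. Set
$$
u_0=\frac1N\sum_{k=0}^{N-1}p_1\circ\wt h^k .
$$
Each function $p_1\circ\wt h^k$ satisfies (i) and (ii), so $u_0$ does too. The
sum telescopes:
$$
u_0\circ\wt h-u_0=\frac1N\bigl(p_1\circ\wt h^N-p_1\bigr),
$$
and this function takes its values in the compact subset $D_N$ of $I$.

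Let $u$ be the function which agrees with $u_0$ at the vertices of the
triangulation and is affine on each triangle. It inherits (i) and (ii), so it is
an angle function. By (i), the continuous function $u_0$ is uniformly continuous;
hence $\sup|u-u_0|$ tends to $0$ as $m\to+\infty$. It suffices to choose $m$ such
that $2\sup|u-u_0|$ is less than the distance from $D_N$ to $\RR\setminus I$.
\end{proof}

\subsection{Proof of the theorem}\label{ss.proof}

\begin{proof}[Proof of theorem~\ref{th.main}]
Take $u$ as in proposition~\ref{p.average}. By lemma~\ref{l.level}, $u$ is
constant on an essential simple arc $\Gamma$ of $\tA$. By (i), the map $\pi$ is
injective on $\Gamma$, so $\gamma=\pi(\Gamma)$ is an essential simple arc of
$\AA$. A sum of $k$ elements of the interval $I$ belongs to $kI$, and therefore
\begin{equation}\label{e.increment}
u(\wt h^k(x))-u(x)\in kI\qquad\text{for all } x\in\tA \text{ and } k\geq1.
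\end{equation}

\smallskip
\noindent\emph{Disjointness.} Suppose that $h^i(\gamma)$ meets $h^j(\gamma)$,
where $0\leq i<j\leq q+q'-1$, and let $k=j-i$. Then $\wt h^k(x)=T^\ell(y)$ for
some $x,y\in\Gamma$ and $\ell\in\ZZ$. Since $u(x)=u(y)$, we get
$u(\wt h^k(x))-u(x)=\ell$. Thus $\ell\in kI$ by (\ref{e.increment}), which
contradicts (\ref{e.farey}).

\smallskip
\noindent\emph{Cyclic order.} Let $x$ be the lower endpoint of $\Gamma$, and let
$a_k=u(\wt h^k(x))$ for $0\leq k\leq q+q'-1$. By (i) and (ii), the arcs
$h^k(\gamma)$ are cyclically ordered like the numbers $a_k$ modulo~$1$. Given
$\alpha\in I$, move each $a_k$ to $k\alpha$ by setting
$$
a_k(s)=(1-s)\,a_k+s\,k\alpha,\qquad s\in[0,1].
$$
For $i<j$, the interval $(j-i)I$ contains $(j-i)\alpha$, and it contains
$a_j-a_i$ by (\ref{e.increment}). So it contains $a_j(s)-a_i(s)$, which is never
an integer by (\ref{e.farey}). The points $a_k(s)$ therefore remain distinct in
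$\SS^1$, and their cyclic order is the same for $s=0$ and for $s=1$.
\end{proof}

\subsection{Proof of lemma~\ref{l.level}}\label{ss.level}

\begin{proof}
Let $u$ be an angle function. Choose a real number $c$ different from the
countably many values of $u$ at the vertices, and let $L=u^{-1}(c)$. Since
$u-p_1$ is bounded, $L$ meets only finitely many triangles. In each of them, $L$
is a segment joining interior points of two different sides. A side belongs to
one triangle if it lies in the boundary of $\tA$, and to two triangles otherwise.
So these segments form a finite graph, whose vertices have degree one on the
boundary of $\tA$ and degree two elsewhere.

Exactly one point of $L$ lies on the lower boundary. Its connected component in
the graph is a simple arc, which runs through the interior of $\tA$ and ends at
another vertex of degree one. That vertex can only be on the upper boundary, so
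the arc is essential.
\end{proof}

\begin{rema}
The join used in \cite{BCLP} can be described in the same terms. For
$\Gamma_0=\{0\}\times[0,1]$, the join of
$\Gamma_0,\Psi(\Gamma_0),\dots,\Psi^{N-1}(\Gamma_0)$ lies in the zero set of the
maximum of the functions $p_1\circ\Psi^{-k}$, $0\leq k<N$. The maximum yields a
non-strict, one-sided inequality for the single map $\Psi$; one must then perturb
the arc and start again with the next map. The mean yields the strict, two-sided
bounds (\ref{e.increment}) for all iterates at once.
\end{rema}

\appendix

\section{Two elementary properties of Farey intervals}\label{app.farey}

Let $I=\,]\frac pq,\frac{p'}{q'}[$ be a Farey interval, and let $k\geq1$. If $kI$
contains an integer $\ell$, then $p'k-q'\ell$ and $q\ell-pk$ are positive
integers, so
$$
k=q\,(p'k-q'\ell)+q'\,(q\ell-pk)\geq q+q'.
$$
This proves (\ref{e.farey}).

The second property serves only to deduce theorem~\ref{th.pseudo}. An irrational
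number $\alpha$ lies between two consecutive integers, and these bound a Farey
interval. The number $\frac{p+p'}{q+q'}$ cuts any Farey interval
$]\frac pq,\frac{p'}{q'}[$ into two Farey intervals, each with a larger sum of
denominators. Cutting repeatedly, and keeping the part which contains $\alpha$,
we make this sum as large as we wish.

\section{The same argument on the torus}\label{app.torus}

Now let $h$ be a homeomorphism of $\TT^2$ isotopic to the identity, and let
$\wt h$ be a lift to $\RR^2$. The set $\rot(\wt h)\subset\RR^2$ consists of the
limits of convergent sequences $(\wt h^{n_k}(x_k)-x_k)/n_k$ with
$n_k\to+\infty$. The following result was proved in \cite{Kwa} for
diffeomorphisms, and in \cite{BCLP} for homeomorphisms.

\begin{theo}
Suppose that $\rot(\wt h)\subset I\times\RR$, where
$I=\,]\frac pq,\frac{p'}{q'}[$ is a Farey interval. Then $\TT^2$ contains a
simple closed curve $\gamma$, homotopic to $\{0\}\times\SS^1$, whose iterates
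$h^k(\gamma)$, $0\leq k\leq q+q'-1$, are pairwise disjoint.
\end{theo}

\begin{proof}
Replace the band by the cylinder $\RR\times\SS^1$, triangulated as before with
$m\geq3$, and consider the map induced on it by $\wt h$. The vectors
$(\wt h^n(x)-x)/n$ are uniformly bounded, so every limit point of their first
coordinates, as $n\to+\infty$, lies in $p_1(\rot(\wt h))\subset I$. The proof of
proposition~\ref{p.average} thus gives a function $u$ satisfying (i), (iii) and
(\ref{e.increment}).

Choose $c$ and $L=u^{-1}(c)$ as in section~\ref{ss.level}. All the vertices of
the graph now have degree two, so $L$ is a finite union of disjoint simple closed
curves. The line $\RR\times\{0\}$ is made of sides of triangles. Along this line,
$u-c$ goes from $-\infty$ to $+\infty$ and changes sign at each zero. Hence $L$
crosses the line an odd number of times, and so does one of its components
$\Gamma$. This simple closed curve is not null-homotopic in the cylinder;
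suitably oriented, it is therefore homotopic to $\{0\}\times\SS^1$. By (i), it
projects injectively onto a curve $\gamma$ of $\TT^2$. The proof of disjointness
in section~\ref{ss.proof} applies to $\gamma$ unchanged.
\end{proof}

\end{document}
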